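\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\strip}{\mathcal{S}}
\newcommand{\cyl}{\mathcal{Z}}
\newcommand{\spin}{\mathfrak{s}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Knot Floer complexes as immersed curves: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

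\begin{document}

\begin{abstract}
Hanselman showed that a bigraded complex over $\F[U,V]$, with or without a flip map, is represented by an essentially unique immersed multicurve with a bounding chain in a marked cylinder or strip. We give a short, self-contained proof over any field. The curve for $UV=0$ and its uniqueness come from one induction on dimension. A count of triangles identifies Floer complexes of curves with morphism complexes. This gives uniqueness in the Fukaya category, and it also lets us solve for the bounding chain one power of $UV$ at a time. The arrow sliding algorithms and the nineteen-case induction of the original proof are not needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The knot Floer homology of Ozsv\'ath--Szab\'o \cite{OS1} and Rasmussen \cite{Ra} assigns to a nullhomologous knot $K\subset Y$ and a spin$^c$ structure $\spin$ a bigraded complex $CFK(Y,K;\spin)$ over $\sR=\F[U,V]$, together with a flip map $\Psi_\spin$. Here $\F$ is any field, and we write $W=UV$. Hanselman \cite{H} proved that this information can be drawn as a decorated immersed multicurve, and that the drawing is essentially unique. Our purpose is to give a shorter proof. We use the definitions of \cite{H}, which are recalled below, but none of its results.

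\subsection{Immersed curves for knots and complexes}
Let $\strip=[-\frac12,\frac12]\times\R$ and $\cyl=(\R/\Z)\times\R$, both marked at the points $(0,n+\frac12)$, $n\in\Z$. A \emph{decorated curve} $(\Gamma,\bb)$ is a graded, weighted immersed multicurve with a bounding chain, and $\wh\bb$ is the part of $\bb$ at crossings of degree zero. Two decorated curves are \emph{equivalent in the Fukaya category} if their Floer homologies with every decorated curve agree. If $M$ is the complement of $K$, the longitude and meridian identify $\cyl$ with the cover $\overline T_M$ of the marked torus $\partial M$ to which the longitude lifts.

\begin{theorem}[{\cite[Theorem 1.1]{H}}]\label{thm:knot}
The pair $(CFK(Y,K;\spin),\Psi_\spin)$ is represented by a decorated curve $(\Gamma,\bb)$ in $\overline T_M$ with $\Gamma$ in almost simple position and $\wh\bb$ of local system type. Its class in the Fukaya category, the homotopy class of $\Gamma$, and $\wh\bb$ are invariants of $(Y,K;\spin)$.
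\end{theorem}

As in \cite{H}, this is a special case of a structure theorem.

\begin{theorem}[{\cite[Theorem 1.2]{H}}]\label{thm:main}
Every bigraded complex over $\sR$ is represented by a decorated curve $(\Gamma,\bb)$ in $\strip$, and every bigraded complex with a flip map by one in $\cyl$, with $\Gamma$ in almost simple position and $\wh\bb$ of local system type. If two such decorated curves represent homotopy equivalent data, then they are equivalent in the Fukaya category, their multicurves are homotopic in the complement of the marked points, and their weights and chains $\wh\bb$ agree.
\end{theorem}

\begin{remark}\label{rmk:reading}
Three points in these statements need care.
\begin{enumerate}
\item As in \cite[\S6.2]{H}, the local system encoded by each component is taken to be indecomposable. Otherwise a doubled circle with two distinct eigenvalues could be traded for two circles.
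\item Almost simple position forbids annuli and asks that two segments cross at most once. Two parallel horizontal circles in $\cyl$ cannot meet both demands, so we let these cross twice. We also read ``simple position'' in \cite[Theorem 1.1]{H} as ``almost simple position'', in agreement with the paragraph before it and with \cite[Theorem 1.2]{H}.
\item Graded curves have integer graded complexes. Theorem \ref{thm:knot} is deduced in \cite{H} by treating $CFK$ as integer bigraded, at least relatively, and we do the same. For non-torsion $\spin$ the Maslov grading is really only cyclic, and neither argument applies.
\end{enumerate}
\end{remark}

\subsection{The method and its relationship to earlier work}
The proof in \cite{H} develops a calculus of crossover arrows (\S4) and finds the curve for $UV=0$ by running an arrow sliding algorithm, first in the strip and then in the cylinder (\S\S7--8). It then corrects the differential one matrix entry at a time, by an induction with nineteen cases (\S9) that rests on lemmas about monogons (\S6.3). Uniqueness is a separate argument (\S10). The recent survey \cite{H2} also sketches the proof by train tracks, and we know of no other proof over $\F[U,V]$.

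Our proof has three steps.
\begin{enumerate}
\item A triangle count $\Phi$ is a homotopy equivalence from the Floer complex of two curves to the morphism complex of their algebraic data (Theorem \ref{thm:pairing}).
\item Modulo $W$, the data is a collection of vector spaces with two flags each. Splitting one such space at a time produces the curve and proves that it is unique (Proposition \ref{prop:nets}).
\item By (1), applied to this curve and a copy of it, the error at each order in $W$ is a combination of crossings plus a change of basis. This produces $\bb$ and the Maurer--Cartan equation together (Proposition \ref{prop:lift}).
\end{enumerate}
The strip and the cylinder are treated simultaneously.

Each step has precedents. The facts about polygons in Section \ref{sec:floer} are classical in kind \cite{Ch,Ab,DRS} and appear for decorated curves in \cite[\S3]{H}; we include proofs for completeness. The sheared position used in (1) is adapted from the pairing arguments of \cite[\S10]{H} and \cite{HRW,KWZ}. The classification for $UV=0$ is known \cite{HKK,HRW,KWZ,Po}. In (2) we use the nets of Haiden, Katzarkov and Kontsevich \cite[\S4]{HKK}, which go back to \cite{GP,NR}, and our induction is a short form of that kind of reduction. Step (3) is the usual obstruction argument for Maurer--Cartan elements \cite{GM,FOOO,AJ}; deformation theory is applied to other questions about curves in marked surfaces in \cite{vdK}. The main new point is that the pairing theorem, once it is realized by the explicit map $\Phi$, gives existence as well as uniqueness. We do not revisit the surgery formulas of \cite{H}.

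\subsection{An example}
Let $C$ have generators $x$ and $y$ in bigradings $(0,0)$ and $(2,2)$, with $\partial=0$, and let $\Psi(x)=x+Wy$ and $\Psi(y)=ay$ for some $a\in\F^\times$. Modulo $W$ this is represented by two horizontal circles with weights $1$ and $a$. To bound no annulus they cross twice. As morphisms from the first circle to the second, the crossings $p$ and $q$ have gradings $2$ and $1$, and $m_1p=(a-1)q$ up to a unit. Again up to units, $\Phi$ sends $p$ to the map $x\mapsto y$ of $C$, and $q$ to the entry $x\mapsto y$ of the flip map. So a multiple of $Wq$ supplies the missing term $Wy$. If $a\ne1$, that term can instead be removed by a change of basis, so $\bb$ is not unique. If $a=1$ it cannot, and the crossings allowed in Remark \ref{rmk:reading}(2) are indispensable.

\subsection{Organization}
Sections \ref{sec:algebra}--\ref{sec:curves} set up the algebra, the polygon counts, and the passage from curves to complexes. The three steps occupy Sections \ref{sec:pairing}, \ref{sec:hat} and \ref{sec:lift}. Section \ref{sec:end} assembles the proofs of the theorems.

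\section{Bigraded complexes and flip maps}\label{sec:algebra}

Throughout, $\Sigma$ is $\strip$ or $\cyl$, and a hat denotes reduction modulo $W$.

A \emph{bigraded complex} is a finitely generated free $\sR$-complex $C$ with integer gradings $(\gr_w,\gr_z)$ of equal parity, in which $U$, $V$ and $\partial$ have degrees $(-2,0)$, $(0,-2)$ and $(-1,-1)$. The Alexander grading is $A=\frac12(\gr_w-\gr_z)$. Setting $(U,V)=(1,W)$ gives an $\F[W]$-complex $C^h$ graded by $\gr_z$, and setting $(U,V)=(W,1)$ gives $C^v$, graded by $\gr_w$. A \emph{flip map} is a grading preserving homotopy equivalence $\Psi:C^h\to C^v$; it is given by the same matrix as the flip-filtered map of \cite[\S2.1]{H}.

A \emph{pair} is $(C,\Psi)$, where $\Psi$ is a flip map if $\Sigma=\cyl$ and $\Psi=0$ if $\Sigma=\strip$. Two pairs are \emph{equivalent} if some bigraded homotopy equivalence $f:C\to C'$ has $f^v\Psi\simeq\Psi'f^h$. By cancelling invertible entries of $\partial$, every pair is equivalent to a \emph{reduced} one, in which $\partial\equiv0$ modulo $(U,V)$.

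We record a pair in one matrix. Let $E=C^h\oplus C^v$, with the grading of $C^v$ lowered by one. Let $\X(C,C')$ be the graded $\F[W]$-module of maps $E\to E'$ of the form
\[
\begin{pmatrix}f^h&0\\ g&f^v\end{pmatrix},
\]
where $f:C\to C'$ is $\sR$-linear and preserves $A$, and $g$ is arbitrary for $\cyl$ and zero for $\strip$. These maps are closed under composition. Taking $f=\partial$ and $g=\Psi\circ(-1)^{\gr}$ gives an element $D\in\X(C,C)$ of degree $-1$ with $D^2=0$. For two pairs, the graded commutator $[D,\cdot\,]$ makes $\X(C,C')$ a complex. By \emph{conjugate} we always mean conjugate by an invertible element of $\X$, or of $\wh\X$, of degree zero. The grading on $\X$ is bounded above, so an element of degree zero is invertible as soon as it is invertible modulo $W$.

\begin{lemma}\label{lem:conj}
Two reduced pairs are equivalent if and only if $D$ and $D'$ are conjugate.
\end{lemma}
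\begin{proof}
An element of degree zero intertwines $D$ and $D'$ exactly when $f$ is a chain map and $g\circ(-1)^{\gr}$ is a homotopy between $f^v\Psi$ and $\Psi'f^h$. It is invertible exactly when $f$ is. A homotopy equivalence of reduced complexes is invertible modulo $(U,V)$, hence invertible.
\end{proof}

Let $x$ and $y$ be generators and $n=A(y)-A(x)$. The entry of $f$ from $x$ to $y$ is $cU^n$ or $cV^{-n}$ with $c\in\F[W]$. The corresponding entries of $(f^h,f^v)$ are therefore
\begin{equation}\label{eq:entries}
(c,\,W^nc)\quad\text{if }n\ge0,\qquad\qquad (W^{-n}c,\,c)\quad\text{if }n\le0 .
\end{equation}
Let $H_s$ be the part of $C/(U,V)$ with $A=s$. Then $\wh E$ contains two copies of each $H_s$. We index them by symbols $s^h$ and $s^v$, called \emph{levels}, ordered by
\[
\cdots<0^h<1^h<\cdots<1^v<0^v<\cdots .
\]
By \eqref{eq:entries}, $\wh\X$ consists of the maps $\wh E\to\wh E'$ that do not decrease the level and have equal diagonal blocks at $s^h$ and $s^v$ for every $s$ (and have $g=0$ for $\strip$). A pair is reduced exactly when $\wh D$ strictly increases the level.

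\section{Floer theory of decorated curves}\label{sec:floer}

\subsection{Polygon counts}
A \emph{curve} $L$ is an oriented, generically and properly immersed $1$-manifold in $\Sigma$ that avoids the marked points. Curves considered together are transverse and have finitely many crossings. A curve carries a local system $\sL$ of finite dimensional vector spaces; the weighted curves of \cite{H} are the case of rank one. It also carries a \emph{grading} $\tilde\tau$, a real lift of its tangent angle divided by $\pi$. The lift is continuous except across vertical rays that run from the marked points away from height $0$. It drops by $2$ when $L$ crosses such a ray counterclockwise.

To an ordered pair $(\alpha,\beta)$ of branches at a crossing we attach $\Hom(\sL_\beta,\sL_\alpha)\otimes\F[W]$, generated in grading $\lfloor\tilde\tau_\beta-\tilde\tau_\alpha\rfloor$. Gradings are written $|\cdot|$, and $|W|=-2$. Summing over $\alpha\subset L_0$ and $\beta\subset L_1$ gives $CF(L_0,L_1)$. Here the endpoints of $L_1$ must follow those of $L_0$ on each line of $\partial\strip$, in the boundary orientation. Summing over both orderings at each self-crossing of $L$ gives $CF(L)$. The two gradings at a self-crossing add up to $-1$, and the even one is its \emph{degree}.

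A \emph{polygon} is an orientation preserving immersed disk with boundary on the curves and with convex corners, one of which is the output $q$. Going counterclockwise from $q$ we meet inputs $p_k,\dots,p_1$. The boundary turns from $\beta$ to $\alpha$ at an input $(\alpha,\beta)$, and from $\alpha$ to $\beta$ at an output $(\alpha,\beta)$. Give each side the value $\epsilon=0\in\Z/2$ if its orientation is the boundary orientation, and $\epsilon=1$ otherwise. The polygon contributes to $m_k(p_1,\dots,p_k)$ the composite of its inputs and parallel transports, times $W$ for each marked point covered, times $-1$ to the power
\begin{equation}\label{eq:sign}
\epsilon_0+\sum_{\text{corners}}\epsilon\epsilon' .
\end{equation}
Here $\epsilon_0$ belongs to the side arriving at $q$, and $\epsilon,\epsilon'$ to the two sides at a corner. This is the sign of \cite[\S3.2]{H}. A corner is \emph{coherent} if $\epsilon=\epsilon'$; this happens exactly at odd inputs and even outputs. Of two adjacent quadrants at a crossing, exactly one is coherent.

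Now give each curve an element $\bb\in CF(L)$ of grading $-1$. It is supported at crossings of degree $-2j\le0$, where it carries the factor $W^j$. From now on $m_k$ includes all insertions of these elements as extra inputs. The extra corners are called \emph{false} and the others \emph{true}. False corners are coherent, and so is the true corner of a monogon. If $m_0=0$ in $CF(L)$, then $\bb$ is a \emph{bounding chain} and $L$ is \emph{decorated}.

The \emph{order} of a polygon is the total exponent of $W$ coming from its marked points and false corners. Following $\tilde\tau$ along the boundary and applying Gauss--Bonnet shows that $m_k$ has degree $k-2$. It also shows that an immersed surface with only false corners has order equal to its Euler characteristic:
\begin{equation}\label{eq:order}
\text{a disk with only false corners has order $1$, and such an annulus has order $0$.}
\end{equation}
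A collection of curves is \emph{admissible} if it bounds no such disk or annulus. This includes annuli with both boundary circles on the same curve, although those matter only for Lemma \ref{lem:finite}.

A \emph{crosscut} of a polygon or annulus is a properly embedded arc in it. We will often slide a crosscut through the leaves of a foliation. Because corners are convex, the sliding can stop only where the boundary is tangent to a leaf, where the crosscut becomes a side, or where it shrinks to a corner.

\subsection{Finiteness and the $A_\infty$ relations}

\begin{lemma}\label{lem:finite}
An admissible collection bounds finitely many polygons with a given number of true corners.
\end{lemma}
\begin{proof}
All polygons lie in one compact set. Foliate it by lines of a generic slope, and choose finitely many leaves so that at most one crossing or tangency lies between consecutive ones. These leaves cut any polygon into pieces of finitely many types, arranged in a tree of bounded valence. If there are very many pieces, the tree contains a long path such that the part of the polygon between its ends has no true corner. Two crosscuts on this path have the same image and are crossed in the same direction. Gluing them turns the part between them into a forbidden annulus.
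\end{proof}

\begin{lemma}\label{lem:ainfty}
In an admissible collection:
\begin{enumerate}
\item[(a)] $m_1(m_0)=0$ in each $CF(L)$;
\item[(b)] for distinct curves $L_0,\dots,L_k$ with $k\ge1$, and $p_i\in CF(L_{i-1},L_i)$,
\[
\sum_{j,l\ge0}(-1)^{*}\,m_{k-l+1}(p_1,\dots,p_j,m_l(p_{j+1},\dots,p_{j+l}),\dots,p_k)=0,\qquad *=\sum_{i>j+l}(1+|p_i|).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Consider an immersed disk with the given inputs and an output $q$, in which exactly one corner, true or false, covers three quadrants. Prolong either side at that corner into the disk until it meets the boundary or itself. This slit cuts the disk into two polygons that contribute a term to the relation.

Conversely, the two polygons in a term occupy adjacent quadrants where the output of one meets an input of the other. Joined there, they form a disk with a slit, which we close up from its tip until we reach a corner. This inverts the construction, unless we reach corners on both banks at once. Two such corners occupy adjacent quadrants, so they are not both false. If both are true, they are the input and output of (b) with $k=1$. If one is true, it is the output of (a). In either case closing the slit leaves a disk with only false corners, which is forbidden. So the terms come in pairs.

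By \eqref{eq:sign}, the sign exponent of a term, including $*$, is $|q|+\delta+\sum\epsilon\epsilon'$. Here the sum omits the two corners at the tip of the slit, and $\delta$ is the value of the bank that comes second in clockwise order. Let the sides at the nonconvex corner have values $\epsilon,\epsilon'$ in clockwise order. For the two slits, that corner and $\delta$ contribute $(1+\epsilon)\epsilon'+(1+\epsilon)$ and $\epsilon(1+\epsilon')+\epsilon'$. These differ by $1$, so the two terms cancel.
\end{proof}

\subsection{Isotopies}

\begin{lemma}\label{lem:moves}
Let $L_0,L_1$ be decorated curves and $N$ an embedded curve. Move $L_1$ through one tangency or triple point with $L_0$, by an ambient isotopy fixing $N$ and the marked points. Suppose the collection is admissible before and after. Then the two complexes $CF(L_0,L_1)$ are related by a homotopy equivalence that commutes with $m_2(\,\cdot\,,x)$ for all $x\in CF(L_1,N)$. The same holds modulo $W$ if $m_0$ vanishes only modulo $W$.
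\end{lemma}
\begin{proof}
\emph{Tangency.} Suppose the move pinches a neck between $L_0$ and $L_1$. It creates crossings $p,q$ and a small bigon from $p$ to $q$, which contributes an isomorphism $\ell$. An old bigon or triangle runs through the neck at most once, since the part between two passes would close up to an annulus. For the same reason there is no second bigon from $p$ to $q$. A polygon through the neck is pinched into a bigon with output $q$ and a polygon with input $p$. Conversely, any two such polygons other than the small bigon glue together. If the $L_0$ side of the neck has value $\epsilon$, the signs of the two pieces multiply to $(-1)^\epsilon$ times the sign of their union, and the small bigon has sign $-(-1)^\epsilon$. Hence the old complex is the result of cancelling $\ell$, and the standard homotopy equivalence $a\mapsto a-\ell^{-1}(m_1a)_q$ commutes with $m_2(\,\cdot\,,x)$.

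\emph{Triple point.} Three strands bound a small triangle $T$, and the move rotates $T$ by $\pi$. Number the strands so that $1$ and $2$ lie on the same curve, and let $c$ be their crossing. A polygon is unaffected unless one of its sides is a side of $T$. Apart from $T$, such polygons arise by \emph{truncation}, that is, by cutting $T$ off a corner of another polygon. At each vertex truncation is possible in one quadrant before the move and in the opposite quadrant after it. If $\epsilon_1,\epsilon_2,\epsilon_3$ are the values of the sides of $T$, truncation along strand $2$ changes $\sum\epsilon\epsilon'$ by
\[
e_2=(\epsilon_1+\epsilon_3)(1+\epsilon_2)+\epsilon_1\epsilon_3,
\]
and similarly for $e_1$ and $e_3$. The move changes every $\epsilon_i$, and hence every $e_i$. So truncations before and after the move have opposite signs.

If $\epsilon_1\ne\epsilon_2$, false corners at $c$ occupy the exterior angles of $T$, and only truncations along strands $1$ and $2$ occur. Name the other vertices $p,q$ so that one of these truncations replaces an input at $p$ by an input at $q$ and a false corner. The other then replaces an output at $q$ by an output at $p$ and a false corner, and it has the opposite sign because $e_1+e_2=1$. Let $\kappa$ map the summand at $q$ to the summand at $p$ by composing with the coefficient at $c$, with the sign that the first truncation has before the move. Removing the old truncations and adding the new ones precomposes $m_1$ and $m_2(\,\cdot\,,x)$ with $1-\kappa$, and postcomposes $m_1$ with $1+\kappa=(1-\kappa)^{-1}$. So $1-\kappa$ is the required map.

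If $\epsilon_1=\epsilon_2$, only truncations along strand $3$ occur, and they turn monogons at $c$ into bigons. Since $m_0=0$, the monogons in the two opposite quadrants at $c$ have opposite sums. The signs of truncation are opposite too, so the count of bigons is unchanged. Finally, $T$ is itself a bigon with a false corner, and \eqref{eq:sign} gives it the same sign before and after.
\end{proof}

\section{Complexes from curves}\label{sec:curves}

\subsection{The matrix of a curve}
Let $\mu=\{0\}\times\R$, oriented upward. The marked points divide it into intervals. We identify the right and left banks of the interval at height $s$ with the levels $s^h$ and $s^v$. After a small perturbation, our curves run horizontally and without crossings through a thin column around $\mu$. Let $\nu$ consist of the right edge $\mu_+$ of the column, oriented upward and graded by $\frac12$, followed by the left edge $\mu_-$, oriented downward and graded by $-\frac12$. In $\cyl$ we cut both lines off at a great height and join them by a cap that runs round the back of the cylinder. Points of $\nu$ are ordered by its orientation, compatibly with the order of levels.

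The module $C(L)$ is $CF(L,\mu)$, computed with each marked point replaced by a point $w$ to the right of $\mu$, counted by $U$, and a point $z$ to the left, counted by $V$. A generator in the interval at height $s$ has $A=s$. Moving the $\mu$ side of a polygon to $\mu_+$ turns the factor $U^aV^b$ into $W^b$, and moving it to $\mu_-$ turns it into $W^a$. A polygon that runs along the cap lies below the cap, so it leads from $\mu_+$ to $\mu_-$. Thus $CF(L,\nu)$ is the module $E$ of $C(L)$, and its operation $m_1$ is an element
\[
D_L\in\X(L,L):=\X(C(L),C(L)).
\]
For decorated $L$ this is the matrix $D$ of the pair that $L$ \emph{represents}, as defined in \cite[\S\S5.2--5.3]{H}.

For $p\in CF(L_0,L_1)$ and $x\in CF(L_1,\nu)$, put
\[
\Phi(p)x=(-1)^{|x|(1+|p|)}m_2(p,x).
\]
By \eqref{eq:sign} this expression does not change when the orientation of $\nu$ is reversed. So the same discussion gives a map $\Phi:CF(L_0,L_1)\to\X(L_1,L_0)$ of degree zero. The same formula defines $\Phi:CF(L)\to\X(L,L)$. Lemma \ref{lem:ainfty}(b) with $k=1$ reads
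\begin{equation}\label{eq:square}
D_L^2=\Phi(m_0).
\end{equation}
With $k=2$ it says, for decorated $L_0$ and $L_1$, that $[D,\Phi(p)]=\Phi(m_1p)$. So $\Phi$ is a chain map.

\subsection{Taut curves}
A \emph{flat path} is a path in a curve whose only corners are left turns allowed by $\wh\bb$.

\begin{definition}
A compact curve is \emph{taut} if, once $\Sigma$ is cut along $\mu$, every maximal flat path is an embedded arc that joins two different levels, or joins a level to $\partial\Sigma$.
\end{definition}

\begin{lemma}\label{lem:taut}
Let $L$ be taut.
\begin{enumerate}
\item[(a)] In a polygon or annulus of order $0$, no crosscut over $\mu$ cuts off a disk whose remaining boundary lies on $L$ and has no true corner.
\item[(b)] $L$ bounds no monogon of order $0$.
\item[(c)] $\wh D_L$ is the signed sum of the transports along the flat paths that avoid $\mu$ and run from a point of $\nu$ to a later one. In particular $C(L)$ is reduced.
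\end{enumerate}
\end{lemma}
\begin{proof}
In (a), take an outermost crosscut in the disk. It contains no marked point, so the flat path it cuts off returns to the level it left, which is impossible. By (a), a monogon of order $0$ avoids $\mu$, and so does a bigon of order $0$ with $\nu$. Now (b) holds because flat paths avoiding $\mu$ are embedded, and (c) holds because each of the listed paths bounds exactly one bigon.
\end{proof}

\subsection{Local systems and almost simple position}
A \emph{core} is a taut curve with $\wh\bb=0$ whose closed components are primitive and whose local systems are indecomposable. Its arcs have rank one. On a closed component of rank $k$, the monodromy in a suitable basis is
\[
e_1\mapsto c_0e_k,\qquad e_{i+1}\mapsto e_i+c_ie_k\quad(0<i<k),
\]
where $\xi^k-c_{k-1}\xi^{k-1}-\dots-c_0$ is its characteristic polynomial.

To \emph{unroll} a core, replace each such component by $k$ parallel strands of rank one in a thin band, numbered from right to left. At one place, let the first strand pick up the weight $c_0$ and cross the others to become the last, and give these crossings the coefficients $c_1,\dots,c_{k-1}$. Flat paths through one such crossing sum to $\left(\begin{smallmatrix}0&1\\1&c\end{smallmatrix}\right)$ forward and to its inverse $\left(\begin{smallmatrix}-c&1\\1&0\end{smallmatrix}\right)$ backward. So flat paths along the band sum to parallel transport. Each crossing of the core becomes a grid of crossings, over which we spread the matrix entries of $\bb$. The chains $\wh\bb$ that arise in this way are those of \emph{local system type} \cite[\S6.2]{H}.

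\begin{definition}[{\cite[\S6.1]{H}}]\label{def:position}
An unrolled core is in \emph{almost simple position} if
\begin{enumerate}
\item[(i)] $\tilde\tau$ is non-decreasing on its endpoints along each line of $\partial\strip$, in the boundary orientation;
\item[(ii)] it bounds no immersed annulus; and
\item[(iii)] it has the fewest crossings allowed by these conditions, and any two \emph{segments} (components of the complement of $\mu$) cross at most once, except as in Remark \ref{rmk:reading}(2).
\end{enumerate}
\end{definition}

The order in (i) is the one described in the text before \cite[Definition 6.2]{H}.

\begin{lemma}\label{lem:position}
Let $\Gamma$ be a core with no component homotopic to a loop around one marked point. After a homotopy, $\Gamma$ satisfies \textup{(i)} and \textup{(ii)} and its unrolling is in almost simple position.
\end{lemma}
\begin{proof}
Give the complement of the marked points its complete hyperbolic metric with geodesic boundary. By symmetry the intervals of $\mu$ are geodesics. Place the endpoints in an order satisfying (i) and make all components geodesic. Segments are then embedded, and distinct segments cross at most once. Draw components that share a closed geodesic side by side, and reverse their order twice, in different segments if there is more than one. Then perturb to general position.

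By \eqref{eq:order} an annulus covers no marked point. So one exists exactly when two lifts to the universal cover have the same ends and are disjoint; a strip between lifts that cross would have negative multiplicity somewhere. Hence (ii) holds. In any position satisfying (ii), lifts of the core with the same ends cross at least twice per period, and lifts with linked ends cross at least once. We have drawn no other crossings. It remains to choose the best of the finitely many orders allowed by (i).
\end{proof}

\begin{lemma}\label{lem:unroll}
The unrolling of an admissible decorated core is admissible, decorated and taut, and it has the same matrix $D$.
\end{lemma}
\begin{proof}
Tautness is clear. Consider a monogon, a bigon with $\nu$, or a disk or annulus with only false corners, on the unrolled curve. All its corners away from $\nu$ are coherent. Suppose it has a crosscut running across a band from one strand to another, and slide this crosscut along the band. It cannot shrink to a corner, since that corner would be incoherent. It cannot become a side on a transverse strand, since one of the two corners would be incoherent. It can become a side on $\nu$ in at most one direction. So it slides forever in one direction, hence periodically in both. Follow it in the direction of the band. On each circuit its right end either moves one strand to the right or becomes the leftmost strand. Eventually that end is leftmost, which is absurd.

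So no such crosscut exists, and collapsing the bands gives a polygon, disk or annulus on the core. This proves admissibility. It also excludes monogons whose true corner joins two strands running along one band, since these would collapse to forbidden disks. The polygons over a given polygon of the core correspond to the choices of flat paths along its sides, and summing over these choices is matrix multiplication. Hence $m_0$ and $D$ are unchanged.
\end{proof}

\section{Floer complexes as morphism spaces}\label{sec:pairing}

In this section $L_0$ and $L_1$ are decorated curves, one of which is taut. The other is arbitrary, and may be noncompact.

No polygon meets a noncompact end beyond its last crossing, so we may reroute the ends there, keeping them disjoint. We make them vertical and disjoint from the column around $\mu$. In $\strip$ we put each end on the side of $\mu$ where it runs against $\nu$ if it belongs to $L_0$, and with $\nu$ if it belongs to $L_1$. In $\cyl$ the upward ends cross the cap and add a middle block to $E$. We then let $\X(L_1,L_0)$ contain arbitrary entries into or out of this block that go forward along $\nu$. As before, $\Phi$ is a chain map into $\X(L_1,L_0)$, and this complex is a module over the algebra $\X$ of the taut curve.

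\begin{theorem}\label{thm:pairing}
If $L_0,L_1$ are admissible and one of them is taut, then $\Phi:CF(L_0,L_1)\to\X(L_1,L_0)$ is a homotopy equivalence. If $m_0$ vanishes only modulo $W$, the same is true of $\wh\Phi$.
\end{theorem}
\begin{proof}
We move $L_1$ to a position in which $\Phi$ is an isomorphism. All crossings lie in the region to the right of the oriented curve $\nu$. This region is a half-plane in $\cyl$ and two strips in $\strip$. On each component choose oriented coordinates $(r,t)$ with $r\ge0$, so that $\nu$ is the upward axis $r=0$ and both curves are horizontal for $r\le2$. By our choice of ends, we can arrange that $t$ is bounded above on $L_0$ and below on $L_1$.

We move $L_1$ by shears $(r,t)\mapsto(r,t+\varphi(r))$, in two stages. First let $\varphi$ grow from zero to a very tall bump that rises on $[0,1]$ and falls back to zero on $[1,2]$. Then keep $\varphi$ fixed on $[0,1]$, and raise it to the constant $\varphi(1)$ for $r\ge1$. After a small perturbation this is a finite sequence of the moves of Lemma \ref{lem:moves}. It does not change $\X(L_1,L_0)$.

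We check that no annulus with one boundary circle on each curve ever appears. In the first stage each move creates two crossings, and an annulus after such a move gives one before it. In the second stage, an annulus would have order $0$, so its boundary on the taut curve would meet $\mu$. By Lemma \ref{lem:taut}(a), the crosscut over $\mu$ starting there joins $L_1$ to $L_0$. On one of $\mu_\pm$ its $L_1$ end precedes its $L_0$ end. Slide it to that line and on into $0\le r\le1$. The two strands cross there, so the crosscut shrinks to a true corner, a contradiction. By Lemma \ref{lem:moves}, it now suffices to treat the final position.

In that position there is one crossing $p_{xy}$ for each $x\in L_1\cap\nu$ and $y\in L_0\cap\nu$ with $x<y$ on the same component of $\nu$, and there are no others. By \eqref{eq:entries}, the matrix entries indexed by these same pairs $(x,y)$ are free coordinates on $\X(L_1,L_0)$. Indeed, a pair of generators on $\mu$ appears on $\mu_+$ if $x$ is the lower one and on $\mu_-$ otherwise, and in either case its entry is the coefficient $c$.

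The $(x,y)$ coordinate of $\Phi$ counts triangles with side $[x,y]\subset\nu$, and these lie to the right of $\nu$ along that side. Slide the side in the direction of increasing $r$. It meets no false corner and no tangency before it shrinks to $p_{xy}$. So there is exactly one such triangle, its corner is $p_{xy}$, and it contributes parallel transport up to sign. Hence $\Phi$ is an isomorphism. The argument modulo $W$ is identical.
\end{proof}

\section{Immersed curves for $UV=0$}\label{sec:hat}

\subsection{Nets}
A \emph{track} is a finite graph without loops, possibly with loose half-edges, in which the half-edges at each vertex are divided into two linearly ordered sets. A \emph{net} on a track consists of:
\begin{itemize}
\item a finite dimensional graded vector space $H_v$ at each vertex;
\item two increasing flags of graded subspaces of $H_v$, whose subquotients (possibly zero) are indexed by the two sets of half-edges at $v$; and
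\item for each edge, an isomorphism between its two subquotients, of a degree prescribed for that edge.
\end{itemize}
A \emph{route} is a path that passes from one set of half-edges to the other at every vertex, and that either joins two loose half-edges or is closed and primitive. Routes are unoriented and unbased. A \emph{route system} is a finite set of distinct routes with nonzero graded local systems, whose edge maps have the prescribed degrees. It defines a net: $H_v$ is the sum of the fibers over all visits to $v$, filtered by the half-edges that the visits use.

\begin{proposition}\label{prop:nets}
Every net is isomorphic to the net of a route system, and this route system is unique up to isomorphism.
\end{proposition}
\begin{proof}
We use induction on $\sum_v\dim H_v-\#\{v:H_v\ne0\}$. Suppose no flag has two nonzero subquotients. Then the nonzero vertices and half-edges form a disjoint union of routes, the net is a local system on them, and both claims are clear.

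Otherwise some flag, at a vertex $v$, has two nonzero subquotients. Let $i$ and $j$ run over the two sets of half-edges at $v$. We \emph{split} $v$ into vertices $v_{ij}$ carrying
\[
H_{ij}=\Gr_j\Gr_iH_v\cong\Gr_i\Gr_jH_v ,
\]
each with one half-edge in each set. The edge containing $i$ is replaced by parallel edges to the vertices $v_{ij}$, ordered by $j$. At its far end the flag is refined by transporting the $j$-flag of $\Gr_iH_v$. A loose $i$ is replaced by loose half-edges. We treat each $j$ in the same way.

Splitting preserves the total dimension and increases the number of nonzero vertices. Routes in the two tracks correspond bijectively, a passage through $v$ from $i$ to $j$ becoming a passage through $v_{ij}$. Moreover, the net of a route system splits to the net of the corresponding system. So both claims follow by induction once we know that two nets are isomorphic if and only if their splittings are.

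One direction is clear. For the other, an isomorphism of the split nets includes maps $\chi_{ij}:H_{ij}\to H'_{ij}$. By transport from the neighbors of $v$ it also gives isomorphisms
\[
\phi_i:\Gr_iH_v\to\Gr_iH'_v,\qquad \psi_j:\Gr_jH_v\to\Gr_jH'_v,
\]
which respect the remaining flag and induce the $\chi_{ij}$. Any two flags have a common splitting, so we may write $H_v=\bigoplus H_{ij}$ and $H'_v=\bigoplus H'_{ij}$. At a loose half-edge, define $\phi_i$ or $\psi_j$ to be the sum of the relevant $\chi_{ij}$. Taking direct sums gives three maps $\phi,\psi,\chi:H_v\to H_v'$. The map $\phi-\chi$ preserves $i$ and lowers $j$, while $\psi-\chi$ preserves $j$ and lowers $i$. Hence $\phi+\psi-\chi$ is an isomorphism of spaces with two flags, and it induces every $\phi_i$ and every $\psi_j$. Together with the given maps at the other vertices, it is an isomorphism of nets.
\end{proof}

\subsection{The net of a pair}
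Fix a range of Alexander gradings large enough for the pairs under discussion. Take a track with a vertex for each $s$ in this range, whose two sets of half-edges belong to the levels $s^h$ and $s^v$. Join any two distinct levels bordering the same component of $\Sigma\setminus\mu$ by an edge. In $\strip$, add a loose half-edge at each level. We avoid loops by subdividing every edge, with trivial flags at the new vertex.

A reduced pair defines a net on this track by means of the spectral sequence of $(\wh E,\wh D)$. In $\strip$ we treat the two summands of $\wh E$ separately. Let $F_\sigma\subset\wh E$ be the sum of the levels $\ge\sigma$. The flag at the level $\sigma$ consists of the images in $F_\sigma/F_{>\sigma}$ of the increasing sequence
\[
F_\sigma\cap\wh DF_\rho\ \ (\rho<\sigma,\text{ decreasing}),\qquad
F_\sigma\cap\ker\wh D,\qquad
F_\sigma\cap\wh D^{-1}F_\rho\ \ (\rho>\sigma,\text{ decreasing}).
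\]
The step labelled $\rho$ belongs to the edge from $\sigma$ to $\rho$. The middle step belongs to the loose half-edge; in $\cyl$ it adds nothing, because $\wh E$ is acyclic. The edge isomorphisms are induced by $\wh D$.

All of this is visible in the normal form of a filtered complex \cite{Ba}: a finite dimensional filtered complex over a field has a homogeneous basis, adapted to the filtration, that consists of pairs $x,\wh Dx$ and of unpaired cycles. The pairs account for the edges, and the unpaired cycles for the loose half-edges.

\begin{lemma}\label{lem:netconj}
For two reduced pairs, $\wh D$ and $\wh D'$ are conjugate if and only if their nets are isomorphic.
\end{lemma}
\begin{proof}
A conjugation induces an isomorphism of nets. Conversely, let $\phi$ be an isomorphism of nets. By the description of $\wh\X$ in Section \ref{sec:algebra}, we need a filtered chain map $\wh E\to\wh E'$ whose diagonal blocks are $\phi$. We define it on a basis as above, writing brackets for leading terms. Send an unpaired cycle $x$ to a cycle with leading term $\phi[x]$. For a pair $x,\wh Dx$ at levels $\sigma<\rho$, choose $x'\in F'_\sigma$ with $[x']=\phi[x]$ and $\wh D'x'\in F'_\rho$. Since $\phi$ commutes with the edge maps, $[\wh D'x']-\phi[\wh Dx]$ is represented by an element of $F'_\rho\cap\wh D'F'_{>\sigma}$. So we can correct $x'$ by an element of $F'_{>\sigma}$ to make this difference vanish. Now send $x\mapsto x'$ and $\wh Dx\mapsto\wh D'x'$.
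\end{proof}

The construction and the lemma use only $\wh D$. They therefore apply to $\wh D_\Gamma$ for any core $\Gamma$.

\begin{proposition}\label{prop:hat}
For every reduced pair there is a core $\Gamma$ with $\wh D_\Gamma$ conjugate to $\wh D$. It is unique up to homotopy of graded curves and isomorphism of local systems. No component of $\Gamma$ is homotopic to a loop around one marked point.
\end{proposition}
\begin{proof}
The components of $\Sigma\setminus\mu$ are simply connected. So recording the levels visited identifies homotopy classes of connected cores with routes. A grading of such a curve amounts to a grading of its points on $\mu$ for which every segment, read forward along $\nu$, lowers the grading of $E$ by one. By Lemma \ref{lem:taut}(c), $\wh D_\Gamma$ is the direct sum of the transports along the segments, with signs that depend only on the gradings. Up to these signs, the net of $\wh D_\Gamma$ is thus the net of the route system obtained by collecting parallel components of $\Gamma$. A graded local system on a route is a sum of indecomposable ones, uniquely up to isomorphism. The first two claims now follow from Proposition \ref{prop:nets} and Lemma \ref{lem:netconj}.

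For the last claim, lift the conjugation to $\X$. Then $\partial\equiv\partial_0$ modulo $UV$, where $\partial_0$ counts only the bigons bounded by single segments. Both maps have entries in $\mathfrak m=(U,V)$, so $\partial_0^2\equiv\partial^2=0$ modulo $\mathfrak m^3$. On a loop around one marked point, however, $\partial_0^2$ would be $UV$ times an invertible matrix.
\end{proof}

\section{Enhancing the curves}\label{sec:lift}

Fix a reduced pair, and let $\Gamma$ be its core from Proposition \ref{prop:hat}, placed as in Lemma \ref{lem:position}. Write $\X=\X(\Gamma,\Gamma)$. For $\bb\in W\cdot CF(\Gamma)$ of grading $-1$, write $D_\bb$ and $m_k^\bb$ for the matrix and the operations of $(\Gamma,\bb)$. Their reductions modulo $W$ do not depend on $\bb$. After a conjugation we may assume that $D\in\X$ and $D\equiv D_0$ modulo $W$.

Each $(\Gamma,\bb)$ is admissible. Indeed, by \eqref{eq:order} a forbidden annulus would have no corners, contrary to Definition \ref{def:position}(ii). A forbidden disk would have either one corner and no marked point, contrary to Lemma \ref{lem:taut}(b), or one marked point and no corner, contrary to Proposition \ref{prop:hat}.

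\begin{lemma}\label{lem:self}
$\wh\Phi:\wh{CF}(\Gamma)\to\wh\X$ is a map of complexes. On homology it is injective in gradings $\ge0$ and surjective in gradings $\ge1$.
\end{lemma}
\begin{proof}
Take $\bb=0$. Let $\Gamma'$ be a nearby copy of $\Gamma$ in which each closed component crosses its original twice. In $\strip$, also drag the endpoints of $\Gamma'$ along the boundary past those of $\Gamma$. Lifts of $\Gamma$ and $\Gamma'$ with the same ends cross, so the two curves are admissible. By Lemma \ref{lem:taut}(b) and Theorem \ref{thm:pairing}, $\wh\Phi:\wh{CF}(\Gamma,\Gamma')\to\wh\X$ is a quasi-isomorphism.

Near each self-crossing of $\Gamma$ there are two points of $\Gamma\cap\Gamma'$. We call them \emph{old}; they span a copy of $\wh{CF}(\Gamma)$. The remaining, \emph{new} points have grading $\le0$. Those on closed components have gradings $0$ and $-1$. Where the copy of an endpoint $x$ passes an endpoint $y\ge x$, the grading is $\tilde\tau(x)-\tilde\tau(y)$, which is $\le0$ by Definition \ref{def:position}(i). By the long exact sequence, it suffices to show that the old points span a subcomplex on which $\wh m_1$ and $\wh\Phi$ are those of $\Gamma$.

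Consider a bigon or triangle of order $0$ with an old input. Its output is not a new point near $\partial\strip$. At such an output one of the two sides leads toward $\partial\strip$, and that side could end only at another new point. Next, suppose a short crosscut joins a strand to its own copy. Slid in either direction, it can stop only at a new point or at a side on $\nu$. The polygon has at most one of these, so there is no such crosscut. Hence pushing $\Gamma'$ back onto $\Gamma$ gives a polygon on $\Gamma$. A new output on a closed component would become a smooth point and leave a monogon of order $0$, which is impossible. Conversely, every bigon or triangle counted for $\Gamma$ pushes off to one for $(\Gamma,\Gamma')$.
\end{proof}

\begin{proposition}\label{prop:lift}
There is a bounding chain $\bb\in W\cdot CF(\Gamma)$ with $D_\bb$ conjugate to $D$.
\end{proposition}
\begin{proof}
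Suppose that for some $k\ge1$, after conjugating $D$, we have found $\bb$ with
\[
D=D_\bb+W^k\theta,\qquad m_0^\bb=W^k\omega .
\]
For $k=1$ we can take $\bb=0$. Note that $|\theta|=2k-1\ge1$ and $|\omega|=2k-2\ge0$. Lemma \ref{lem:ainfty}(a), and equation \eqref{eq:square} together with $D^2=0$, give
\[
\wh m_1\wh\omega=0,\qquad \wh\Phi(\wh\omega)+[\wh D,\wh\theta]=0 .
\]
By the injectivity in Lemma \ref{lem:self}, $\wh\omega=-\wh m_1\beta$ for some $\beta$ of grading $2k-1$. Then $\wh\theta-\wh\Phi(\beta)$ is a cycle. By the surjectivity, after adding a cycle to $\beta$ we have
\[
\wh\theta=\wh\Phi(\beta)+[\wh D,\eta]
\]
for some $\eta$ of degree $2k$. Lift $\beta$ and $\eta$ to homogeneous elements over $\F[W]$, and put
\[
\bb'=\bb+W^k\beta,\qquad D'=(1+W^k\eta)\,D\,(1+W^k\eta)^{-1}.
\]
Since $\beta$ is odd, $\Phi(\beta)=m_2(\beta,\cdot\,)$. So modulo $W^{k+1}$,
\[
D'-D_{\bb'}\equiv W^k\bigl(\theta-[D,\eta]-\Phi(\beta)\bigr)\equiv0,\qquad
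m_0^{\bb'}\equiv W^k(\omega+m_1\beta)\equiv0 .
\]
This is the hypothesis for $k+1$. The gradings on $\X$ and $CF(\Gamma)$ are bounded above, so $\theta$ and $\omega$ vanish once $k$ is large.
\end{proof}

\section{Existence and uniqueness of curves}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Replace the given pair by a reduced one. Proposition \ref{prop:hat} provides a core, Lemma \ref{lem:position} positions it, and Proposition \ref{prop:lift} gives it a bounding chain. By Lemmas \ref{lem:unroll} and \ref{lem:conj}, its unrolling is a decorated curve that represents the pair. It is in almost simple position, and its chain $\wh\bb$ is of local system type.

Now let $L$ and $L'$ be decorated curves of this form that represent equivalent pairs. They are taut, so their complexes are reduced, and $D_L$ and $D_{L'}$ are conjugate by Lemma \ref{lem:conj}. Let $N$ be any decorated curve in admissible position. Theorem \ref{thm:pairing} and composition with the conjugating element give
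\[
CF(N,L)\simeq\X(L,N)\cong\X(L',N)\simeq CF(N,L'),
\]
and likewise $CF(L,N)\simeq CF(L',N)$. So $L$ and $L'$ are equivalent in the Fukaya category.

By Lemma \ref{lem:taut}(c), $\wh D_L$ and $\wh D_{L'}$ are the matrices $\wh D$ of the two cores. By Proposition \ref{prop:hat}, the components of the cores can be matched so that partners are homotopic as graded curves and have conjugate monodromies. The characteristic polynomial of the monodromy determines the number of strands in the band, the weight $c_0$, and the coefficients $c_1,\dots,c_{k-1}$ of $\wh\bb$. Hence the two multicurves are homotopic, and their weights and chains $\wh\bb$ agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:knot}]
The pair $(CFK(Y,K;\spin),\Psi_\spin)$ is an invariant of $(Y,K;\spin)$ up to the equivalence of Section \ref{sec:algebra} \cite{OS1,OS2,HL}. Apply Theorem \ref{thm:main} and identify $\cyl$ with $\overline T_M$.
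\end{proof}

\end{document}
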